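\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=6em]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Morphisms on the modular curve $X_0(p)$ and the Hecke correspondence $T_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime. Derickx and Orli\'c proved, by a computation at each level
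$p<3000$, that $X_0(p)\to X_0^+(p)$ is the only morphism over $\Q$ of degree $>1$
from $X_0(p)$ to a curve of genus $\geq2$. We give a short proof which works for
all primes $p$, and so also proves their conjecture.

For curves of genus $\geq3$ the proof needs no computation. We show that the fibre
containing the cusp $\infty$ is stable under $z\mapsto 2z$, and hence consists of
cusps. For curves of genus $2$ we use the published list of new modular curves, on
which the original proof also relies.
\end{abstract}

\maketitle

\section{Introduction}

For a prime $p$, the modular curve $X_0(p)$ is obtained from the quotient
$\Gamma_0(p)\backslash\HH$ of the upper half plane by adding two cusps, $\infty$ and
$0$. They are exchanged by the Atkin--Lehner involution $w_p:z\mapsto-1/(pz)$. The
curve and the involution are defined over $\Q$, and so is the quotient map
\[\pi:X_0(p)\to X_0^+(p)=X_0(p)/w_p.\]

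The nature of the non-constant morphisms $X_0(p)\to Y$ depends on the genus of $Y$.
In genus $0$ they are the modular functions, and in genus $1$ they are the modular
parametrizations of elliptic curves. In genus $\geq2$ there are only finitely many of
them up to isomorphism, by the De Franchis--Severi theorem, and one can ask for a
list. Derickx and Orli\'c found this list for small $p$.

\begin{theorem}[{Derickx, Orli\'c \cite[Theorem 1.3]{DO}}]\label{thm_DO}
For primes $p<3000$, every morphism over $\Q$ of degree $>1$ from $X_0(p)$ to a
curve of genus $\geq2$ is isomorphic to $\pi$.
\end{theorem}

Here curves are smooth, projective and geometrically integral, and $f:X_0(p)\to Y$
is \emph{isomorphic to} $\pi$ if $f=v\circ\pi$ for an isomorphism $v:X_0^+(p)\to Y$.

Their proof lists by computer the abelian subvarieties of $J_0(p)$ at each level, and
bounds the degree of a morphism from below using the kernel of the induced
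polarization. The hardest level took about four days. Combined with the
Riemann--Hurwitz formula and the known automorphism group of $X_0(p)$, this leaves
eight abelian surfaces. These are excluded by the classification of new modular
curves of genus $2$, due to Gonz\'alez-Jim\'enez and Gonz\'alez \cite{GG} and to
Baker, Gonz\'alez-Jim\'enez, Gonz\'alez and Poonen \cite{BGGP}.

Derickx and Orli\'c conjectured that the bound on $p$ is unnecessary
\cite[Conjecture 1.5]{DO}, and proved this under a hypothesis on the decomposition of
$J_0(p)$ \cite[Theorem 1.4]{DO}. Our main result contains both Theorem \ref{thm_DO}
and the conjecture.

\begin{theorem}\label{thm_main}
Let $p$ be any prime and let $Y$ be a curve of genus $\geq2$ over a field
$k\subseteq\C$. Then every morphism $f:X_0(p)_k\to Y$ of degree $d>1$ is isomorphic
over $k$ to $\pi$.
\end{theorem}

The idea is to consider, for $z\in\HH$, the divisor
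\[f(2z)+f\left(\frac z2\right)+f\left(\frac{z+1}2\right)\]
on $Y$. The Hecke operator $T_2$ descends to the Jacobian of $Y$, so the class of
this divisor depends only on $f(z)$. If $g(Y)\geq3$, then for general $z$ the divisor
does not move, so the divisor itself depends only on $f(z)$. In particular,
$f(z)=f(\infty)$ implies $f(2z)=f(\infty)$. Since fibres are finite, the fibre
containing $\infty$ consists of cusps, and this gives $d\leq2$.

On a curve of genus $2$ every divisor of degree $3$ moves, and this argument does not
apply. There we quote the classification from \cite{GG,BGGP}, as \cite{DO} does. It
was obtained by computer and we do not reprove it. It is our only computational
input, and it plays no role when $g(Y)\geq3$. No result or computation from \cite{DO}
is used, nor is the automorphism group of $X_0(p)$.

The strategy has a precedent in the study of automorphisms of modular curves. Kenku
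and Momose \cite{KM} turn a commutation relation with a Hecke operator on the
Jacobian into a linear equivalence between divisors of small degree; see also
\cite{BH}. Dose, Lido and Mercuri \cite{DLM22,DLM26} use lower bounds on the gonality
to obtain an equality of divisors, and deduce that the cusps are preserved. In our
setting the gonality of $Y$ may be small, and $T_2$ acts on its Jacobian a priori
only up to isogeny. These two points are settled in Proposition \ref{prop_descent}
and Lemma \ref{lem_alpha}, respectively.

The remaining sections have the following contents:
\begin{itemize}
\item Section \ref{sec_known} states the known results that we need.
\item Section \ref{sec_three} treats curves $Y$ of genus $\geq3$.
\item Section \ref{sec_two} treats curves $Y$ of genus $2$ and completes the proof of
Theorem \ref{thm_main}.
\end{itemize}

\section{Previous results on modular curves and pencils of degree $3$}
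\label{sec_known}

We work over $\C$ unless another field is named. Put $X=X_0(p)$, $J=J_0(p)$ and
$w=w_p$. We may assume that $g(X)\geq2$, so $p$ is odd. We write $[z]\in X$ for the
image of $z\in\HH$, and $q=e^{2\pi iz}$ for the local parameter at $\infty$.

The following facts are standard, see \cite[Chapters 5 and 6]{DS}. The Hecke
correspondence $T=T_2$ sends an elliptic curve with a subgroup of order $p$ to the
sum of its quotients by the three subgroups of order $2$. We regard it as a morphism
$X\to\Sym^3X$. Explicitly,
\begin{equation}\label{eq_T}
T([z])=[2z]+\left[\frac z2\right]+\left[\frac{z+1}2\right],\qquad
T(\infty)=3\infty.
\end{equation}
It commutes with $w$ and is equal to its transpose. In particular, $x'$ occurs in
$T(x)$ if and only if $x$ occurs in $T(x')$, and $T$ is self-adjoint for the
intersection pairing on $H_1(X,\Z)$. Its eigenvalues on homology are real.

As $p$ is prime, $H^0(X,\Omega^1)$ has a basis of newforms
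$(q+a_2q^2+\cdots)\,dq/q$. They are eigenvectors of $w$ and of all Hecke operators.

\begin{theorem}[{Ribet \cite[Section 3]{Ribet}, see also
\cite[Proposition II.9.5]{Mazur}}]\label{thm_ribet}
The algebra $\End(J_\C)\otimes\Q$ is generated by the Hecke operators. Hence it is
commutative, and its elements are defined over $\Q$ and act diagonally on the basis
of newforms.
\end{theorem}

A curve $Y/\Q$ is \emph{new modular of level $N$} if there is a non-constant morphism
$X_1(N)\to Y$ over $\Q$ which pulls $H^0(Y,\Omega^1)$ back into the new subspace. The
pullback is then spanned by newforms. These newforms, and thus their level and
characters, are determined by $Y$ \cite[Section 3.1]{BGGP}.

\begin{theorem}[{\cite[Theorem 6.2, Tables 1, 2]{GG}, \cite[Table 4]{BGGP}}]
\label{thm_tables}
Up to isomorphism over $\Q$ there are $213$ new modular curves of genus $2$, and they
are listed in the cited tables. The entries with prime level $p$ and trivial
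character are
\[X_0(p),\ p\in\{23,29,31,37\},\qquad X_0^+(p),\ p\in\{67,73,103,107,167,191\}.\]
\end{theorem}

Finally, we recall the classical description of the divisors of degree $3$ that move.
It follows from the Riemann--Roch theorem, the Castelnuovo--Severi inequality and, in
genus $4$, the rulings of the quadric containing the canonical curve.

\begin{proposition}[{see \cite{ACGH}, \cite[Section IV.5]{Hartshorne}}]
\label{prop_pencils}
Let $Y$ be a curve of genus $\geq3$ and let $D$ be a divisor of degree $3$ on $Y$
with $h^0(D)\geq2$.
\begin{enumerate}
\item If $Y$ is hyperelliptic, then $|D|$ is the hyperelliptic pencil plus a base
point.
\item Otherwise $|D|$ is the pencil of fibres of a morphism $Y\to\PP^1$ of degree
$3$. If $g(Y)\geq4$, then $Y$ has at most two such pencils.
\end{enumerate}
\end{proposition}

\section{Morphisms from $X_0(p)$ to curves of genus $\geq3$}\label{sec_three}

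Let $f:X\to Y$ be a morphism of degree $d\geq1$ to a curve of genus $\geq2$. We put
\[y_0=f(\infty),\qquad D_x=f_*T(x)\ \text{ for }x\in X,\qquad
G_f=H_1(Y,\Z)/f_*H_1(X,\Z).\]
Thus $D_x$ is an effective divisor of degree $3$ on $Y$, and $D_\infty=3y_0$. The
group $G_f$ is finite because $f_*f^*=d$.

We begin with three lemmas. The first is well known, cf.\ \cite{GG,BGGP}.

\begin{lemma}\label{lem_cusps}
The morphism $f$ is unramified at both cusps.
\end{lemma}

\begin{proof}
The space $f^*H^0(Y,\Omega^1)$ is the image of the operator $f^*f_*$ on
$H^0(X,\Omega^1)$. By Theorem \ref{thm_ribet} it contains a newform. This
differential does not vanish at $\infty$. Being an eigenvector of $w$, it does not
vanish at $0$ either. But a pullback by $f$ vanishes at every ramification point.
\end{proof}

\begin{lemma}\label{lem_constant}
Let $u:X\to\PP^n$ be a morphism. Suppose that for infinitely many $x\in X$ we can
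write $T(x)=x_1+x_2+x_3$ with $u(x_1)=u(x_2)$. Then $u$ is constant.
\end{lemma}

\begin{proof}
The group $\Gamma_0(p)$ surjects onto $\SL_2(\F_2)\cong S_3$, so it permutes the
three subgroups of order $2$ in all possible ways. For each such non-cuspidal $x$ we
can therefore choose $z$ with $x=[z]$, $x_1=[2z]$ and $x_2=[z/2]$. The maps
$z\mapsto u([2z])$ and $z\mapsto u([z/2])$ define morphisms on the irreducible
modular curve attached to $\Gamma_0(p)\cap\Gamma(2)$. They agree at infinitely many
points, so they are equal. Hence $u([z])=u([4^mz])$ for all $z\in\HH$ and $m\geq1$.
Letting $m\to\infty$ gives $u([z])=u(\infty)$.
\end{proof}

\begin{lemma}\label{lem_alpha}
If $G_f$ is cyclic, then there is $\alpha\in\End(J(Y))$ with $\alpha f_*=f_*T$.
\end{lemma}

\begin{proof}
Put $\alpha=\frac1d f_*Tf^*\in\End(J(Y))\otimes\Q$. By Theorem \ref{thm_ribet}, $T$
commutes with $f^*f_*$, so $\alpha f_*=\frac1d f_*f^*f_*T=f_*T$. It remains to show
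that $\alpha$ preserves the lattice $L=H_1(Y,\Z)$.

It preserves $L_0=f_*H_1(X,\Z)$, and by assumption $L=L_0+\Z a$ for some $a\in L$.
Moreover, $\alpha$ is self-adjoint for the intersection pairing, since $T$ is
self-adjoint and $f^*$ is adjoint to $f_*$. As the pairing is alternating, we get
\[\langle\alpha a,L_0\rangle=\langle a,\alpha L_0\rangle\subseteq\Z,\qquad
\langle\alpha a,a\rangle=\langle a,\alpha a\rangle=-\langle\alpha a,a\rangle.\]
Thus $\langle\alpha a,a\rangle=0$ and $\langle\alpha a,L\rangle\subseteq\Z$. The
pairing on $L$ is unimodular, so $\alpha a\in L$.
\end{proof}

The main step is to pass from divisor classes to divisors.

\begin{proposition}\label{prop_descent}
Suppose that $g(Y)\geq3$ and that $G_f$ is cyclic. Then $f(x)=f(x')$ implies
$D_x=D_{x'}$.
\end{proposition}

\begin{proof}
Applying Lemma \ref{lem_alpha} to the class of $x-\infty$ gives
\begin{equation}\label{eq_class}
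D_x-3y_0=\alpha(f(x)-y_0)\quad\text{in }J(Y).
\end{equation}
Hence $f(x)=f(x')$ implies that $D_x$ and $D_{x'}$ are linearly equivalent. It
suffices to prove that $h^0(D_x)=1$ for all but finitely many $x$. Indeed, the
proposition then holds for all but finitely many fibres. Since $f$ is an open map,
every pair of points in a common fibre is a limit of pairs in these good fibres, and
the proposition follows by continuity.

Suppose therefore that $h^0(D_x)\geq2$ for infinitely many $x$. We use Proposition
\ref{prop_pencils} to distinguish three cases.

{\bf Case 1:} $Y$ is hyperelliptic. Each of these $D_x$ contains a fibre of the
hyperelliptic map $t:Y\to\PP^1$. By Lemma \ref{lem_constant}, $t\circ f$ is constant,
a contradiction.

{\bf Case 2:} $Y$ is not hyperelliptic and these $D_x$ lie in finitely many pencils.
Then infinitely many of them are fibres of a single morphism $t:Y\to\PP^1$, and Lemma
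\ref{lem_constant} gives the same contradiction.

{\bf Case 3:} $Y$ is not hyperelliptic and infinitely many pencils occur. Then
$g(Y)=3$, so $Y$ is a plane quartic. Let $K$ be its canonical class. By
\eqref{eq_class}, the morphism
\[\sigma:Y\to\Pic^1(Y),\qquad y\mapsto K-3y_0-\alpha(y-y_0)\]
sends $f(x)$ to $K-D_x$. By Riemann--Roch, this class is effective when
$h^0(D_x)\geq2$. So the image of $\sigma$ meets the curve $Y\subset\Pic^1(Y)$ in
infinitely many points. Hence $\sigma$ is a non-constant morphism $Y\to Y$, and
therefore an automorphism of finite order. It acts on $J(Y)$ as $-\alpha$. The
eigenvalues of $\alpha$ on homology are among those of $T$, so they are real. It
follows that $\sigma^2$ acts trivially on $J(Y)$, and thus $\sigma^2=1$.

Now consider the morphism
\[u:X\to|K|\cong\PP^2,\qquad u(x)=D_x+\sigma(f(x)).\]
Let $x_1$ occur in $T(x)$, so that $x$ occurs in $T(x_1)$. Put $y=f(x)$ and
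$y_1=f(x_1)$. Then
\[u(x)\geq y_1+\sigma(y),\qquad u(x_1)\geq y+\sigma(y_1).\]
Since $\sigma^2=1$, the canonical divisors $\sigma(u(x))$ and $u(x_1)$ both contain
$y+\sigma(y_1)$. An effective divisor of degree $2$ on a smooth plane quartic is
contained in exactly one line section, so $u(x_1)=\sigma(u(x))$. Thus $u$ takes the
same value at all points of $T(x)$, and it is constant by Lemma \ref{lem_constant}.
This is impossible, because $u(x)$ contains the point $\sigma(f(x))$, which runs over
all of $Y$.
\end{proof}

\begin{theorem}\label{thm_three}
If $g(Y)\geq3$, then either $d=1$, or $d=2$ and $f\circ w=f$.
\end{theorem}

\begin{proof}
We use induction on $d$, the case $d=1$ being trivial.

{\bf Step 1:} $G_f$ is cyclic. By covering theory, $f$ factors through a connected
unramified Galois cover $Z\to Y$ with group $G_f$. If $G_f$ is not cyclic, choose a
proper non-zero subgroup $H$. The morphism $X\to Z/H$ has degree less than $d$, and
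$g(Z/H)\geq3$. By induction it is an isomorphism or is isomorphic to $\pi$. But it
factors through the non-trivial unramified cover $Z\to Z/H$. This is a contradiction,
since $\pi$ has degree $2$ and is ramified at $[i/\sqrt p\,]$. Hence Proposition
\ref{prop_descent} applies to $f$.

{\bf Step 2:} $d\leq2$. Suppose that $f([z])=y_0$ for some $z\in\HH$. Then
$D_{[z]}=D_\infty=3y_0$, so $f([2z])=y_0$ by \eqref{eq_T}. Repeating this, we see
that the finite set $f^{-1}(y_0)$ contains all the points $[2^mz]$. This is
impossible, as they converge to $\infty$ and are different from $\infty$. Therefore
$f^{-1}(y_0)\subseteq\{\infty,0\}$. Lemma \ref{lem_cusps} now shows that $d\leq2$,
and that $f(0)=y_0$ if $d=2$.

{\bf Step 3:} If $d=2$, then $f\circ w=f$. Both $f$ and $f\circ w$ are local
isomorphisms at $\infty$ with value $y_0$. Choose the local coordinate at $y_0$ in
which $f$ is given by $q\mapsto q$. Then $f\circ w$ is given by a power series
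$\varphi(q)=\lambda q+\cdots$ with $\lambda\neq0$.

For small $q$, let $x$ and $x'$ be the points near $\infty$ with parameters $q$ and
$\varphi(q)$. Then $f(w(x))=f(x')$, so $D_{w(x)}=D_{x'}$. Since $T$ commutes with
$w$, this says by \eqref{eq_T} that
\[\left\{\varphi(q^2),\ \varphi(\sqrt q),\ \varphi(-\sqrt q)\right\}
=\left\{\varphi(q)^2,\ \sqrt{\varphi(q)},\ -\sqrt{\varphi(q)}\right\}.\]
On each side the first entry has order of magnitude $|q|^2$ and the other two have
order of magnitude $|q|^{1/2}$. Hence $\varphi(q^2)=\varphi(q)^2$, and in particular
$\lambda=1$. If $\varphi(q)=q+cq^m+\cdots$ with $m\geq2$, then comparing the
coefficients of $q^{m+1}$ gives $2c=0$. So $\varphi(q)=q$. Thus $f\circ w=f$ near
$\infty$, and therefore everywhere.
\end{proof}

\section{Morphisms from $X_0(p)$ to curves of genus $2$}\label{sec_two}

Theorem \ref{thm_tables} lists curves over $\Q$, whereas we need morphisms over $\C$.
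To pass between them we recover $f$ from its differentials, as in
\cite[Proposition 2.1]{GG} and \cite[Proposition 2.11]{BGGP}.

\begin{proposition}\label{prop_two}
Let $f:X\to Y$ be a morphism of degree $d\geq1$ with $g(Y)=2$. Then either $d=1$, or
$d=2$ and $f\circ w=f$.
\end{proposition}

\begin{proof}
The space $V=f^*H^0(Y,\Omega^1)$ is the image of $f^*f_*$. By Theorem
\ref{thm_ribet} it has a basis $\omega_1,\omega_2$ defined over $\Q$. Since $Y$ has
genus $2$, we have
\[f^*\C(Y)=\C(t,s),\qquad\text{where }t=\omega_1/\omega_2,\quad s=dt/\omega_2.\]
The functions $t,s$ lie in $\Q(X)$, so $Y$ and $f$ have models over $\Q$. Composing
$f$ with $X_1(p)\to X$ shows that this model of $Y$ is new modular of level $p$ with
trivial character. By Theorem \ref{thm_tables}, $Y$ is isomorphic to $X$ or to
$X_0^+(p)$. In the first case $d=1$ by the Riemann--Hurwitz formula.

In the second case we identify $Y$ with $X_0^+(p)$. The operators $f^*\pi_*$ and
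$\pi^*\pi_*$ on $H^0(X,\Omega^1)$ come from endomorphisms of $J$, so they commute:
\[2f^*\pi_*=(f^*\pi_*)(\pi^*\pi_*)=(\pi^*\pi_*)(f^*\pi_*).\]
The left-hand side has image $V$, so $V$ lies in the image of $\pi^*$. Hence $w$
fixes $\omega_1,\omega_2$, and therefore $t,s$. Thus $f=v\circ\pi$ for a non-constant
morphism $v:Y\to Y$, which has degree $1$ by the Riemann--Hurwitz formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We apply Theorem \ref{thm_three} or Proposition \ref{prop_two} to the base change of
$f$ to $\C$, and find that $d=2$ and $f\circ w=f$. Since $f$ and $w$ are defined over
$k$, we have $f=v\circ\pi$ for a morphism $v:X_0^+(p)_k\to Y$ over $k$. It has degree
$1$, so it is an isomorphism.
\end{proof}

Composing with $\pi$, we get the corresponding statement for the quotient curve.

\begin{corollary}
For every prime $p$, a non-constant morphism from $X_0^+(p)$ to a curve of genus
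$\geq2$ is an isomorphism.
\end{corollary}

\end{document}
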